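\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\so}{\mathfrak{so}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\epsilon}
\def\w{\omega}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A differentiable sphere theorem for Ricci pinched\\ submanifolds in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a compact submanifold of dimension $n\geq4$ in a space form of arbitrary curvature $c$, with Ricci curvature at least $(n-2)(c+H^2)$. We prove that it is diffeomorphic to the standard sphere unless it is a Clifford torus or the standard complex projective plane. For $c\geq0$ we also settle dimension three. This proves a conjecture of H.~Xu and J.~Gu in all cases except $n=3$ with $c<0$. The main tool is a new family of curvature cones preserved by the Ricci flow.
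\end{abstract}

Let $M^n$ be a compact connected Riemannian manifold and $f\colon M^n\to\Q_c^{n+m}$ an isometric immersion into the simply connected space form of curvature $c\in\R$. We denote by $\mathcal H$ the normalized mean curvature vector and by $H$ its length. Our subject is the condition
\be
\Ric_M\geq(n-2)(c+H^2),\tag{$\ast$}
\ee
imposed at every point on the unnormalized Ricci curvature.

Ejiri \cite{E} classified the simply connected minimal submanifolds of spheres that satisfy $(*)$, and Xu and Gu \cite{XG} extended this to parallel mean curvature. They conjectured that any oriented $M^n$, $n\geq3$, satisfying $(*)$ with $c+H^2>0$ is \emph{diffeomorphic} to $\Sf^n$, $\Sf^{n/2}\times\Sf^{n/2}$ or $\CP^2$.

For $n\geq4$ and $c\geq0$, Dajczer and Vlachos \cite{DV1} proved that $M^n$ is \emph{homeomorphic} to $\Sf^n$ unless $f$ is one of two standard examples. Ge, Tao and Zhou \cite{GTZ} gave another proof for $n\geq5$ and lowered the bound for odd $n$, again up to homeomorphism. For general $n\geq7$, the standard smooth structure was obtained in \cite{XG} under the stronger hypothesis $\Ric_M>\frac{n(n-3)}{n-2}(c+H^2)$; see \cite{CS,XT} for related criteria. For $c<0$, a topological sphere theorem was proved in \cite{DV2} under the stronger hypothesis $\Ric_M\geq(n-4)c+(n-2)H^2$.

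Here we obtain the smooth conclusion from $(*)$ itself, whatever the sign of $c$.

\begin{theorem}\label{thm1}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq4$, $c\in\R$, be an isometric immersion of a compact manifold that satisfies $(*)$. Then $M^n$ is diffeomorphic to the standard sphere $\Sf^n$, unless $\kappa=c+H^2$ is a positive constant and $f$ is the composition of an umbilical inclusion with one of the following:
\begin{itemize}
\item[(i)] the minimal Clifford torus $\Sf^{n/2}(1/\sqrt{2\kappa})\times\Sf^{n/2}(1/\sqrt{2\kappa})\subset\Sf^{n+1}(1/\sqrt\kappa)$;
\item[(ii)] the standard minimal embedding into $\Sf^7(1/\sqrt\kappa)$ of $\CP^2$ with holomorphic curvature $4\kappa/3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $f\colon M^3\to\Q_c^{3+m}$, $c\geq0$, be an isometric immersion of a compact manifold that satisfies $(*)$. Then $M^3$ is diffeomorphic to $\Sf^3$.
\end{theorem}

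\noindent\emph{Remarks}: $(i)$ Neither orientability nor $c+H^2>0$ is assumed.

\noindent$(ii)$ For even $n$ the Clifford torus shows that the bound is optimal. For odd $n$ we do not determine the best constant.

\noindent$(iii)$ The case $n=3$, $c<0$ of the conjecture is not settled here. In that case $M^3$ is diffeomorphic to a spherical space form by \cite{Ha}, but we do not know whether it is simply connected.
\vspace{1ex}

For $n\geq5$ the pointwise condition $(*)$ allows negative isotropic curvature, so the theorems of Brendle \cite{B} and Brendle and Tsiamis \cite{BT} do not apply. Instead we construct a pinching family in the sense of B\"ohm and Wilking \cite{BW}. Invariant cones in which the Euclidean norm of the Weyl tensor is bounded by the scalar curvature go back to Huisken \cite{Hu}. The idea that such a cone can reach $\Sf^{n/2}\times\Sf^{n/2}$ is due to B\"ohm and Wilking, in unpublished work on large dimensions. We use a different norm, modeled on the Gauss equation, which admits sharp estimates for every $n\geq4$.

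\section{The pinching condition}

In this section $n\geq4$ and $\theta=(n-1)/n$. We show that $(*)$ implies an intrinsic inequality that is well adapted to the Ricci flow.

For matrices we write $|A|^2=\tr A^tA$, and $A_0$ is the traceless part of $A$. We identify $\Lambda^2\R^n$ with $\so(n)$, where the inner product is $\<\w,\w'\>=\frac12\tr\w^t\w'$. Curvature operators are the symmetric endomorphisms of $\Lambda^2\R^n$ satisfying the Bianchi identity. They carry the Hilbert--Schmidt norm, and $R_{ijij}$ is a sectional curvature. For symmetric $A,C$ set $(A\wedge C)\w=\frac12(A\w C+C\w A)$. Every curvature operator splits orthogonally as
$$
R=\frac{s}{n-1}I\wedge I+\frac{2}{n-2}h\wedge I+W,
$$
where $\Ric(R)=sI+h$ with $\tr h=0$, and $W=R_W$ is the Weyl part. Put $(\mathring WA)_{ik}=\sum_{j,l}W_{ijkl}A_{jl}$, so that $\<\mathring WA,C\>=2\<W,A\wedge C\>$.

In Uhlenbeck's gauge, the Ricci flow gives $\partial_tR=\Delta R+2Q(R)$, where $Q(R)=R^2+R^\#$ and
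$$
\<R^\#\w,\w\>=-\tfrac12\tr(\ad_\w R\,\ad_\w R).
$$
The three components of $Q=Q(R)$ are (see \cite[Section 2]{BW})
\be\label{Q}
\begin{aligned}
s(Q)&=s^2+\tfrac1n|h|^2,\\
h(Q)&=\tfrac{n-2}{n-1}sh+\mathring Wh-\tfrac{2}{n-2}(h^2)_0,\\
Q_W&=Q(W)+\tfrac{1}{n-2}(h\wedge h)_W.
\end{aligned}
\ee

We say that a pair $(U,D)$ \emph{represents} the Weyl operator $W$ if $U$ is a curvature operator with $U_W=W$, $D$ is a positive semidefinite matrix, and
$$
-D\wedge D\leq U\leq D\wedge D.
$$
Let $N(W)$ be the minimum of $|D|^2$ over such pairs. It is attained by compactness, and a pair attaining it is called \emph{optimal}. Part $(i)$ below is a form of the concavity theorem of Lieb and Ando \cite{An}.

\begin{lemma}\label{norm}
$(i)$ If $A_1,\dots,A_k$ are symmetric and $D=(\sum A_i^2)^{1/2}$, then $\pm\sum A_i\wedge A_i\leq D\wedge D$.

\noindent$(ii)$ $N$ is an $O(n)$-invariant norm. It satisfies $2|W|^2\leq\theta N(W)^2$ and $N((A\wedge C)_W)\leq|A||C|$.

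\noindent$(iii)$ For any traceless symmetric $Y$ we have $\<\mathring WY,Y\>\leq\frac{n-2}{n-1}N(W)|Y|^2$.
\end{lemma}

\proof $(i)$ By adding a small multiple of $I$ to the list, we may assume $D>0$. Let $C_i=D^{-1/2}A_iD^{-1/2}$. On Hermitian matrices, the map $X\mapsto\sum C_iXC_i$ is self-adjoint, preserves the order and fixes $D$. Its iterates are therefore bounded, so its norm is at most one. Apply this to $X=\sqrt{-1}D^{1/2}\w D^{1/2}$.

$(ii)$ The triangle inequality follows from $(i)$. Let $(U,D)$ be optimal and $N=N(W)$. Since $\tr(D\wedge D-U)(D\wedge D+U)\geq0$, we have
$$
2|W|^2\leq2|U|^2\leq2|D\wedge D|^2=N^2-|D^2|^2\leq\theta N^2.
$$
By $(i)$ we have $N((A\wedge A)_W)\leq|A|^2$. Polarization and rescaling give the last claim.

$(iii)$ Assume that $Y=\mathrm{diag}(y_1,\dots,y_n)$ and $|Y|^2=n$. Then $e_i\wedge e_j$ is an eigenvector of $(Y\wedge Y)_W$ with eigenvalue
$$
v_{ij}=y_iy_j+\frac{y_i^2+y_j^2}{n-2}-\frac{n}{(n-1)(n-2)},\qquad i\neq j.
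$$
Put $v_{ii}=0$. The rows of the matrix $v$ sum to zero. With $\delta=\sum(y_i^2-1)^2$ we find
\be\label{v}
|v|^2=\sum_{i,j}v_{ij}y_iy_j=\frac{n^2(n-2)}{n-1}-\frac{n}{n-2}\delta.
\ee
Let $(U,D)$ be optimal and $d_i=D_{ii}$. Then $|U_{ijij}|\leq d_id_j$ and $\sum d_i^2\leq N$, so
$$
\<\mathring WY,Y\>=\sum_{i,j}v_{ij}U_{ijij}\leq\Sigma:=\sum_{i,j}|v_{ij}|d_id_j.
$$
We have to show that $\Sigma\leq\frac{n(n-2)}{n-1}N$.

Suppose that $y_i^2<1/(n-1)$ for some $i$. Since the numbers $y_j^2-1$ sum to zero,
$$
\delta\geq\theta^{-1}(y_i^2-1)^2\geq\frac{n(n-2)^2}{(n-1)^3}.
$$
Hence $\Sigma^2\leq\theta N^2|v|^2\leq\frac{n^2(n-2)^2}{(n-1)^2}N^2$ by \eqref{v}.

Otherwise every $|y_i|$ lies in $J=[(n-1)^{-1/2},(n-1)^{1/2}]$, the upper bound holding because $\tr Y=0$. If $y_iy_j>0$, then $v_{ij}\geq0$. If $y_iy_j<0$, then $v_{ij}\leq0$, because its expression is convex in each of $|y_i|,|y_j|$ and nonpositive at the corners of $J\times J$. Thus $\Sigma=\sum v_{ij}x_ix_j$ with $x_i=d_i\,\mathrm{sgn}\,y_i$. The matrix $v$ is traceless and singular, so its largest eigenvalue $\lambda$ satisfies $\lambda^2\leq\frac{n-2}{n-1}|v|^2$. By \eqref{v}, $\lambda\leq\frac{n(n-2)}{n-1}$.\qed
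\vspace{2ex}

For a convex function $\Psi$ we denote by $\Psi'(X;Z)$ the one-sided derivative at $X$ in the direction $Z$. It is sublinear in $Z$. The next estimate is the main point of the paper. The use of the trace formula for $R^\#$ at a null vector follows Wilking \cite{W}.

\begin{lemma}\label{weyl}
If $(U,D)$ is an optimal pair for $W$, then
$$
N'(W;Q(W))\leq\frac{n-2}{n}N(W)^2-|(D^2)_0|^2.
$$
\end{lemma}

\proof Write $N=|D|^2$, $G=D^{1/2}$, $B=D^2$, $V=D\wedge D$ and $\mathcal G=G\wedge G$. Since $\pm U\leq V=\mathcal G^2$, we have $U=\mathcal G\sigma\mathcal G$, where $\sigma$ has operator norm at most one and vanishes on $\ker\mathcal G$. The operator $\sigma$ is the pull-back of $U$ by the pseudo-inverse of $G$, so it is a curvature operator. Define the symmetric matrices
$$
\tau_{ik}=\sum_{j,l}\sigma_{ijkl}D_{jl},\qquad\nu=\tau+D,\qquad\eta=G\nu G.
$$
Then $\rho=\Ric(U)=G\tau G=\eta-B$. Set
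$$
\dot U=Q(U)-\frac{1}{n-2}\eta\wedge\eta-B\wedge B,\qquad C=ND-2D^3-\frac{1}{n-2}G\nu^2G.
$$
We claim that for $\e=\pm1$,
\be\label{touch}
\e\<\dot U\w,\w\>\leq\<(C\wedge D)\w,\w\>\quad\text{whenever}\quad U\w=\e V\w.
\ee

Fix such an $\w$. The matrix $\tilde\w=G\w G$ satisfies $\sigma\tilde\w=\e\tilde\w$. The operator $\Psi=\mathcal G\,\ad_\w\,\mathcal G$ is skew-symmetric, and
$$
\Psi(x\wedge y)=\tilde\w x\wedge Dy+Dx\wedge\tilde\w y.
$$
Moreover, $\<V^\#\w,\w\>=\frac12|\Psi|^2$ and $\<U^\#\w,\w\>=\frac12\<\Psi\sigma,\sigma\Psi\>$. Hence $T=\Psi\sigma-\e\sigma\Psi$ satisfies
\be\label{T}
\e\<U^\#\w,\w\>=\tfrac14\big(|\Psi\sigma|^2+|\sigma\Psi|^2-|T|^2\big)\leq\<V^\#\w,\w\>-\tfrac14|T|^2.
\ee

We bound $|T|$ from below by its contraction
$$
\mathsf c(T)_{ik}=\sum_j\<T(e_k\wedge e_j),e_i\wedge e_j\>.
$$
The adjoint of $\mathsf c$ is given by $\mathsf c^*(A)(x\wedge y)=Ax\wedge y+x\wedge Ay$, and $\mathsf c\,\mathsf c^*(A)=(n-2)A+(\tr A)I$. Since $\tr\mathsf c(T)=2\,\tr T=0$, we get
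$$
(n-2)|T|^2\geq\tr\big(\mathsf c(T)^t\mathsf c(T)\big).
$$
The Bianchi identity gives $\sum_{j,l}\sigma_{ijkl}\tilde\w_{jl}=(\sigma\tilde\w)_{ik}=\e\tilde\w_{ik}$. Therefore
$$
\mathsf c(\sigma\Psi)=\tau\tilde\w-\e\tilde\w D,\qquad
\mathsf c(\Psi\sigma)=-\mathsf c(\sigma\Psi)^t=\tilde\w\tau-\e D\tilde\w.
$$
Thus $\mathsf c(T)=\tilde\w\nu-\e\nu\tilde\w$, and
$$
\tr\big(\mathsf c(T)^t\mathsf c(T)\big)=4\big\<\big((G\nu^2G)\wedge D-\e\,\eta\wedge\eta\big)\w,\w\big\>.
$$
In an eigenbasis of $D$ one checks that $V^\#=(ND-2D^3)\wedge D$. Also $\<U^2\w,\w\>=|V\w|^2=\<(B\wedge B)\w,\w\>$. Inserting these facts into \eqref{T} proves \eqref{touch}.

By \eqref{touch}, the form $C\wedge D-\e\dot U$ is nonnegative on the kernel of the nonnegative operator $V-\e U$. Given $\delta>0$, it follows for small $t>0$ that
$$
\pm(U+t\dot U)\leq V+tC\wedge D+t\delta I\wedge I\leq D_t\wedge D_t+2t\delta I\wedge I,
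$$
where $D_t=D+tC/2$. Lemma \ref{norm}$(i)$ gives $N(W+t\dot U_W)\leq|D_t|^2+2nt\delta$. Since $\tr(D^2\nu^2)\geq\tr(D\nu D\nu)=|\eta|^2$, we obtain
\be\label{dotU}
N'(W;\dot U_W)\leq\tr(CD)\leq\frac{n-2}{n}N^2-2|B_0|^2-\frac{|\eta|^2}{n-2}.
\ee

Finally, \eqref{Q} applied to $U$ yields
$$
Q(W)=\Big(Q(U)-\frac{\rho\wedge\rho}{n-2}\Big)_W=\dot U_W+\frac{1}{n-2}\big(((n-3)B_0+2\eta)\wedge B_0\big)_W.
$$
By Lemma \ref{norm}$(ii)$, the $N$-norm of the last term is at most
$$
\frac{(n-3)|B_0|^2+2|\eta||B_0|}{n-2}\leq|B_0|^2+\frac{|\eta|^2}{n-2}.
$$
Adding this to \eqref{dotU} completes the proof.\qed
\vspace{2ex}

We measure the traceless Ricci tensor by the convex function
$$
r(h)=\max_{Y\in K}\<Y,h\>,\qquad K=\big\{Y=Y^t:\ \tr Y=0,\ |Y|^2\leq\tfrac52\theta,\ Y\leq\theta I\big\}.
$$
The set $K$ contains every traceless symmetric $Y$ with $|Y|^2\leq\theta$. Hence
\be\label{hr}
\theta|h|^2\leq r(h)^2.
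\ee

\begin{lemma}\label{ricci}
Let $h\neq0$ be traceless and symmetric, and let $Y\in K$ satisfy $\<Y,h\>=r(h)=r$. Then
\begin{gather}
\<\mathring Wh,Y\>\leq\frac{n-2}{n-1}N(W)\,r\quad\text{for any Weyl operator }W,\label{r1}\\
\frac1nN((h\wedge h)_W)-\frac{2}{n-2}\<Y,h^2\><\frac{|h|^2}{n}+\frac{r^2}{n-1}.\label{r2}
\end{gather}
\end{lemma}

\proof Since $h$ lies in the normal cone of $K$ at $Y$, we have $h=tY+F_0$. Here $t\geq0$, $F\geq0$, $YF=\theta F$, and $t=0$ unless $|Y|^2=5\theta/2$. In particular, $r=t|Y|^2+\theta\,\tr F$.

Let $e$ be a unit vector with $Ye=\theta e$. Then $Y=(ee^t)_0+Y'$, where $Y'e=0$, $\tr Y'=0$ and $|Y'|^2\leq3\theta/2$. The operator $Y'\wedge ee^t$ has squared norm $|Y'|^2/4$ and Ricci tensor $Y'/2$. So its Weyl part has squared norm $\frac{n-3}{4(n-2)}|Y'|^2$. By Lemma \ref{norm}$(ii)$,
$$
\<\mathring WY,ee^t\>=2\<W,Y'\wedge ee^t\>\leq\theta N(W)\sqrt{\frac{3(n-3)}{4(n-2)}}\leq\frac{n-2}{n-1}\theta N(W).
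$$
The last step uses $4(n-2)^3-3(n-3)(n-1)^2=(n-3)^3+4$. Since $F$ is a nonnegative combination of such matrices $ee^t$, this and Lemma \ref{norm}$(iii)$ give \eqref{r1}.

For \eqref{r2}, let $A$ be traceless and symmetric with $|A|=1$, and put $\varsigma(A)=-\frac{n\sqrt\theta}{n-2}\tr A^3$. If $e$ is a unit vector with $Ae=x\sqrt\theta\,e$, then $A=\frac{x}{\sqrt\theta}(ee^t)_0+A'$ with $A'e=0$ and $y=|A'|=\sqrt{1-x^2}$. Okumura's inequality \cite{O} in dimension $n-1$ gives
$$
|\tr A'^3|\leq\frac{n-3}{\sqrt{(n-1)(n-2)}}y^3\leq\frac{n-2}{n\sqrt\theta}y^3.
$$
Expanding $\tr A^3$, we obtain
\be\label{skew}
\varsigma(A)\leq-x^3+\frac{3}{n-2}xy^2+y^3.
\ee
If $t>0$, then taking $A=Y/|Y|$ we have
\be\label{scale}
-\frac{2t^2}{n-2}\tr Y^3=\frac{\sqrt{10}\,\varsigma(A)}{n}|tY|^2,\qquad\frac{(t|Y|^2)^2}{n-1}=\frac{5}{2n}|tY|^2.
\ee

\noindent\emph{Case $F\neq0$}. If $\theta$ is an eigenvalue of $Y$ of multiplicity $j$, then $|Y|^2\geq\theta^2jn/(n-j)$. As $|Y|^2\leq5\theta/2<n\theta^2$, this forces $j<n/2$, and so $|F|^2\geq\frac2n(\tr F)^2$. Hence
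$$
\<Y,h^2\>=t^2\tr Y^3+2t\Big(\theta^2-\frac{|Y|^2}{n}\Big)\tr F+\theta\Big(|F|^2-\frac2n(\tr F)^2\Big)\geq t^2\tr Y^3.
$$
Since $N((h\wedge h)_W)\leq|h|^2$, this proves \eqref{r2} if $t=0$. If $t>0$, we use \eqref{skew} with $x=\sqrt{2/5}$ and get $\sqrt{10}\,\varsigma(A)\leq1+\sqrt{54}/5<5/2$. Now \eqref{r2} follows from \eqref{scale}.
\vspace{1ex}

\noindent\emph{Case $F=0$}. Here $A=h/|h|$, and by \eqref{scale} we must show that
\be\label{goal}
N((A\wedge A)_W)+\sqrt{10}\,\varsigma(A)<7/2.
\ee
Let $e$ belong to the least eigenvalue $\lambda=-a\sqrt\theta$ of $A$, so that $x=-a<0$. We have
$$
0\leq\tr\Big((A-\lambda I)\big(A+\tfrac{1}{n\lambda}I\big)^2\Big)=\tr A^3-\lambda+\frac{1}{n\lambda},
$$
which gives $\varsigma(A)\leq\frac{(n-1)a-1/a}{n-2}\leq a$. If $a\leq y$, the left side of \eqref{goal} is then at most $1+\sqrt5<7/2$.

Assume that $a>y$ and put $p=ay$. We have $a^3+y^3=\sqrt{1+2p}\,(1-p)\leq1-p^2$ and $ay^2\geq p^2$. So \eqref{skew} gives $\varsigma(A)\leq1-\frac{n+1}{n-2}p^2$. Next, $(A\wedge A)_W$ is the Weyl part of
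$$
U=A'\wedge A'-2a\theta^{-1/2}ee^t\wedge A'.
$$
For any $b\geq1$ it is represented by $U$ and $D=ab^{-1}\theta^{-1/2}ee^t+b(A'^2)^{1/2}$. Taking $b^2=a/(y\sqrt\theta)$, or $b\to\infty$ if $y=0$, we get $N((A\wedge A)_W)\leq2p/\sqrt\theta$. Thus the left side of \eqref{goal} is at most
$$
\sqrt{10}+\frac{2p}{\sqrt\theta}-\sqrt{10}\,\frac{n+1}{n-2}p^2\leq\sqrt{10}+\frac{n(n-2)}{\sqrt{10}\,(n^2-1)}<\frac{11}{\sqrt{10}}<\frac72.
$$
This proves the lemma.\qed
\vspace{2ex}

For a curvature operator $R$ we now set
$$
w=\frac{n-2}{n}N(W),\qquad r=r(h),\qquad\Phi(R)=w+r.
$$
The function $\Phi$ is convex, positively homogeneous, nonnegative and $O(n)$-invariant. It vanishes only on the multiples of $I\wedge I$.

We return to the immersion. Let $\phi=\a_f-\<\,,\>\mathcal H$ be the traceless second fundamental form, and $\phi_\a$ its components in an orthonormal normal basis. Put
$$
\kappa=c+H^2,\qquad B=\sum_\a\phi_\a^2,\qquad P=\frac\kappa2I+\<\phi,\mathcal H\>.
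$$
The Gauss equation reads
\be\label{gauss}
R=2P\wedge I+\sum_\a\phi_\a\wedge\phi_\a,\qquad\Ric=(n-2)P+\frac n2\kappa I-B.
\ee
Condition $(*)$ says that $E=\Ric-(n-2)\kappa I$ is nonnegative. Taking traces gives
\be\label{trE}
\tr E=n\kappa-|\phi|^2,\qquad s=\frac{n-2}{n}|\phi|^2+\theta\,\tr E.
\ee

\begin{proposition}\label{prop}
$(i)$ At any point where $(*)$ holds we have $\Phi(R)\leq s$.

\noindent$(ii)$ Every curvature operator satisfies
\be\label{main}
\Phi'(R;Q(R))\leq s\Phi-(s-\Phi)\Big(w+\frac{r}{n-1}\Big)+\frac{|h|^2}{n}.
\ee
If equality holds, then $h=0$ and $D$ is a multiple of $I$ for every optimal pair $(U,D)$ for $W$.
\end{proposition}

\proof $(i)$ By Lemma \ref{norm}$(i)$, the pair $(\sum\phi_\a\wedge\phi_\a,B^{1/2})$ represents $W$. Hence $N(W)\leq|\phi|^2$. Also $r=\max_{Y\in K}\<Y,E\>\leq\theta\,\tr E$. Now use \eqref{trE}.

$(ii)$ The derivative $r'(h;Z)$ is the maximum of $\<Y,Z\>$ over those $Y\in K$ with $\<Y,h\>=r$. Therefore \eqref{Q} and Lemmas \ref{weyl} and \ref{ricci} give
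$$
\Phi'(R;Q(R))\leq w^2+\frac{n}{n-1}wr+\frac{r^2}{n-1}+\frac{n-2}{n-1}sr+\frac{|h|^2}{n}-\frac{n-2}{n}|(D^2)_0|^2,
$$
with strict inequality if $h\neq0$. (If $h=0$, then $h(Q)=0$ and Lemma \ref{weyl} suffices.) The first three terms add up to $\Phi\,(w+\frac{r}{n-1})$, and the fourth equals $s\Phi-s(w+\frac{r}{n-1})$.\qed
\vspace{2ex}

\noindent\emph{Remark}: Take $c=0$, $\mathcal H=\xi_1$, $n\geq5$ and
\begin{align*}
\phi_1&=t\,\mathrm{diag}(1,1,1,1,-4,0,\dots,0),\\
\phi_2&=\sqrt{1+(n-2)t-t^2}\;\mathrm{diag}(1,1,-1,-1,0,\dots,0).
\end{align*}
For small $t>0$ these data satisfy $(*)$, while the isotropic curvature of the frame $e_1,\dots,e_4$ is $4(4-n)t+8t^2<0$.

\section{The proof of Theorem \ref{thm1}}

We begin with the fundamental group. For $c\geq0$ the next lemma is in \cite{DV1}. To cover $c<0$, we apply the averaging method of Lawson and Simons \cite{LS} to a conformally related metric.

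\begin{lemma}\label{pi1}
Under the assumptions of Theorem \ref{thm1}, $M^n$ is simply connected.
\end{lemma}

\proof Compose $f$ with a conformal embedding of $\Q_c^{n+m}$ into the unit sphere. This gives an immersion $F\colon M^n\to\Sf^{n+m}\subset\R^{n+m+1}$, whose invariants we mark with the index $1$. Write the metrics induced by $f$ and $F$ as $g=e^{2\chi}\hat g$ and $g_1=e^{-2\chi}\hat g$.

We regard $\Ric$, $P$ and $B$ as bilinear forms. The vector valued form $\phi$ is conformally invariant, so $B=B_1$. By \eqref{gauss}, $P-P_1$ is then the difference of the Schouten tensors of $g$ and $g_1$. The formulas for a conformal change give
\be\label{conf}
P-P_1=-2\hat\nabla^2\chi,\qquad
\widehat{\Ric}=\tfrac12(\Ric+\Ric_1)+(n-2)\big(|d\chi|_{\hat g}^2\,\hat g-d\chi\otimes d\chi\big).
\ee

Suppose that $\pi_1(M^n)\neq0$. Let $\gamma$ be a $\hat g$-shortest closed curve in a nontrivial free homotopy class, parametrized by $\hat g$-arc length. Let $T=\gamma',e_2,\dots,e_n$ be a local $\hat g$-parallel orthonormal frame along $\gamma$. Rescale the ambient metric so that it induces $\hat g$, and put
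$$
p=|\phi(T,T)|^2,\qquad q=\sum_{j\geq2}|\phi(T,e_j)|^2,\qquad z=\sum_{j\geq2}e_j(\chi)^2.
$$
Then $B(T,T)=p+q$. From now on all bilinear forms are evaluated on $(T,T)$.

The vectors $v_j=e^\chi F_*e_j$ are orthonormal in $\R^{n+m+1}$, and
$$
v_j'=e^\chi\big(\phi(T,e_j)-e_j(\chi)F_*T\big).
$$
Thus $\sum_{j\geq2}|v_j'|^2=q+z$. For $a\in\R^{n+m+1}$, the field $X_a=\sum_{j\geq2}\<a,v_j\>e_j$ does not depend on the frame, so it is defined on the closed curve. Summing the second variations of length over an orthonormal basis of vectors $a$ gives $\int_\gamma\widehat{\Ric}\leq\int_\gamma(q+z)$. By \eqref{conf},
\be\label{stab}
\int_\gamma\tfrac12(\Ric+\Ric_1)\leq\int_\gamma q.
\ee

Let $k=\kappa\,g(T,T)$ and $k_1=(1+H_1^2)\,g_1(T,T)$. From $(*)$, \eqref{gauss} and \eqref{trE} we get
$$
(n-2)P\geq\frac{n-4}{2}k+p+q,\qquad2q\leq nk.
$$
Since $H_1^2e^{-2\chi}<k_1$, we also have
$$
P_1\leq\frac{k_1}{2}+H_1e^{-\chi}\sqrt p<\frac n4k_1+\frac{p}{n-2}.
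$$
Finally, $\int_\gamma P=\int_\gamma P_1$ by \eqref{conf}, because $\gamma$ is a closed $\hat g$-geodesic. Therefore
\begin{align*}
\int_\gamma\tfrac12(\Ric+\Ric_1)&=\int_\gamma\Big((n-2)P+\frac n4(k+k_1)-p-q\Big)\\
&>\int_\gamma\Big((n-1)P+\frac n4k-\frac{n-1}{n-2}p-q\Big)\\
&\geq\int_\gamma\Big(\Big(\frac{(n-1)(n-4)}{2(n-2)}+\frac n4\Big)k+\frac{q}{n-2}\Big)\\
&\geq\int_\gamma\Big(q+\frac{n-4}{4}k\Big).
\end{align*}
Since $k\geq0$, this contradicts \eqref{stab}.\qed
\vspace{2ex}

We will use the following convergence criterion.

\begin{theorem}{\em(\cite[Theorem 5.1]{BW})}\label{bw}
Let $C(a)$, $0\leq a<1$, be a continuous family of closed convex $O(n)$-invariant cones of curvature operators, each of full dimension. Assume that every nonzero $R\in C(a)$ has positive scalar curvature and that, for $a>0$, $Q(R)$ lies in the interior of the tangent cone of $C(a)$ at $R$. Assume also that $C(a)$ converges to the ray spanned by $I\wedge I$ as $a\to1$. If the curvature of a compact manifold lies everywhere in the interior of $C(0)$, then the normalized Ricci flow converges to a metric of constant positive curvature.
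\end{theorem}

\noindent\emph{Proof of Theorem \ref{thm1}:} Let $g_t$, $0\leq t<t_*$, be the Ricci flow starting at the metric of $M^n$, and put $u=s-\Phi(R)$. By Proposition \ref{prop} and \eqref{Q}, we have $u\geq0$ at $t=0$, and
\be\label{u}
s(Q)-\Phi'(R;Q)\geq\Big(s+w+\frac{r}{n-1}\Big)u.
\ee

Given $(x,t)$, choose a linear functional $\ell\leq\Phi$ with $\ell(R(x,t))=\Phi(R(x,t))$. Extend it by radial parallel transport, and constantly in time in Uhlenbeck's gauge. The function $\bar u=s-\ell(R)$ is smooth near $(x,t)$ and satisfies $\bar u\geq u$. At $(x,t)$ we have $\bar u=u$ and
\be\label{barrier}
(\partial_t-\Delta)\bar u=2\big(s(Q)-\ell(Q)\big)\geq2\big(s(Q)-\Phi'(R;Q)\big).
\ee
By \eqref{u} and the maximum principle, $u\geq0$ for all $t$. Hence $u$ is a supersolution of the heat equation in the barrier sense. Comparison with solutions of that equation leaves two possibilities.
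\vspace{1ex}

\noindent\emph{Case I}. \emph{At some time, $u>0$ on all of $M^n$.} At that time $\Phi<\lambda_0s$ for some $0<\lambda_0<1$. Consider the cones $C_\lambda=\{\Phi\leq\lambda s\}$ for $0<\lambda\leq\lambda_0$. At a nonzero boundary point of $C_\lambda$ we have $w+r=\lambda s>0$. Then \eqref{main} and \eqref{hr} give
\begin{align*}
\lambda s(Q)-\Phi'(R;Q)&\geq(1-\lambda)\Big(s\Big(w+\frac{r}{n-1}\Big)-\frac{|h|^2}{n}\Big)\\
&\geq(1-\lambda)\Big(sw+\frac{(s-r)r}{n-1}\Big)>0.
\end{align*}
So $Q(R)$ lies in the interior of the tangent cone. The other hypotheses of Theorem \ref{bw} are clear for $C(a)=C_{(1-a)\lambda_0}$. Thus $M^n$ carries a metric of constant positive curvature, and by Lemma \ref{pi1} it is diffeomorphic to $\Sf^n$.
\vspace{1ex}

\noindent\emph{Case II}. \emph{The function $u$ vanishes identically.} For $t>0$, the barrier $\bar u$ has a minimum at $(x,t)$. By \eqref{barrier}, equality holds in \eqref{u} and hence in \eqref{main}. So $g_t$ is Einstein for $t>0$, and by continuity also for $t=0$. The flow is therefore homothetic, and equality in \eqref{main} holds at $t=0$ as well.

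We now work at $t=0$, where $s=w\leq\frac{n-2}{n}|\phi|^2$. By \eqref{trE}, $E=0$ and $N(W)=|\phi|^2=n\kappa$. In particular, $\kappa=s/(n-2)$ is constant. It is positive, since otherwise $M^n$ would be compact, flat and simply connected. Hence $W\neq0$.

The pair $(\sum\phi_\a\wedge\phi_\a,B^{1/2})$ is optimal, so Proposition \ref{prop}$(ii)$ gives $B=\kappa I$. Then \eqref{gauss} yields $\<\phi,\mathcal H\>=0$ and
\be\label{L}
R=\frac12\sum_\a L_\a^2\geq0,\qquad\text{where}\quad L_\a\w=\phi_\a\w+\w\phi_\a.
\ee
A compact Einstein manifold with nonnegative curvature operator is locally symmetric \cite{T}. Thus $\ker R$ is a parallel subbundle, and $\mathfrak h=\mathrm{Im}\,R$ is a Lie algebra that annihilates $R$. As $W\neq0$, we have $\mathfrak h\neq\so(n)$.

We claim that $\mathcal H$ is parallel. Let $\w$ be a local section of $\ker R$. By \eqref{L}, $\phi(\w Y,Z)=\phi(Y,\w Z)$. Since $\ker R$ is parallel, differentiation gives
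$$
(\nabla^\perp_X\a_f)(\w Y,Z)-(\nabla^\perp_X\a_f)(Y,\w Z)=2\<\w Y,Z\>\nabla_X^\perp\mathcal H.
$$
By the Codazzi equation, the cyclic sum of the left side over $X,Y,Z$ vanishes. Hence $\zeta\wedge\w=0$ for every $1$-form $\zeta=\<\nabla^\perp\mathcal H,\xi\>$.

Suppose that $\zeta\neq0$ at some point. Then $\ker R\subset\zeta\wedge TM$ there, so $\mathfrak h\supset\Lambda^2\zeta^\perp=\so(n-1)$. This is a maximal subalgebra of $\so(n)$, hence $\mathfrak h=\Lambda^2\zeta^\perp$. But then $\Ric(\zeta,\zeta)=0$, a contradiction. This proves the claim.

Thus $f$ is pseudo-umbilical with parallel mean curvature vector. It is therefore a minimal immersion into an umbilical submanifold of curvature $\kappa>0$, that is, into a round sphere (which is $\Q_c^{n+m}$ itself if $H=0$). Ejiri's theorem \cite{E} states that a compact simply connected minimal submanifold of dimension $n\geq4$ in a sphere of curvature $\kappa$, with $\Ric\geq(n-2)\kappa$, is totally geodesic or is as in $(i)$ or $(ii)$. The first option is excluded because $W\neq0$.\qed

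\section{The proof of Theorem \ref{thm2}}

Here we count critical points of height functions, in the manner of Chern and Lashof \cite{CL}. See \cite{OV} for other uses of this method in pinching problems. For a symmetric $3\times3$ matrix $A$, set $\psi(A)=|\det A|$ if $A$ is definite and $\psi(A)=-|\det A|$ otherwise. The symbol $\Ex$ denotes expectation with respect to standard Gaussian variables.

\begin{lemma}\label{three}
Let $f\colon M^3\to\R^{3+m}$ satisfy $(*)$ at a point $x$ where $H\neq0$. Then the shape operators satisfy $\Ex\,\psi(A_\xi)>0$, where $\xi$ is a standard Gaussian vector in $N_fM(x)$.
\end{lemma}

\proof We may assume that $H=1$. The Gauss equation gives $I\leq\Ric\leq3A_{\mathcal H}-A_{\mathcal H}^2$. Hence $E=\Ric-I$ satisfies $0\leq E\leq\frac54I$, and $A_{\mathcal H}>\frac13I$. As $\tr A_{\mathcal H}=3$, we get $\det A_{\mathcal H}>7/27$.

Let $\xi_0$ maximize $\det A_\xi$ among the unit normals with $A_\xi\geq0$, and put $A=A_{\xi_0}>0$. Complete $\xi_0$ to an orthonormal basis by vectors $\xi_\a$. The matrices $S_\a=A^{-1/2}A_{\xi_\a}A^{-1/2}$ are traceless by maximality, and we choose the $\xi_\a$ so that the $S_\a$ are mutually orthogonal. Set $\mu_\a=|S_\a|^2/2$ and $\mu=\sum\mu_\a$.

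We claim that $\mu\leq3/2$, and that in case of equality at least two of the $\mu_\a$ are nonzero. Take an eigenbasis of $A$ with eigenvalues $a_1\leq a_2\leq a_3$, and put $\tau=\tr A\leq3$. The Gauss equation gives $\sum_{i<j}R_{ijij}/(a_ia_j)=3-\mu$. Since $2R_{ijij}=1+E_{ii}+E_{jj}-E_{kk}$ for distinct $i,j,k$, we obtain
\be\label{mu}
(3-2\mu)\det A=\tau-3\det A+\sum_kE_{kk}(\tau-2a_k).
\ee

If $a_3\leq\tau/2$, the right side is nonnegative because $\det A\leq\tau^3/27\leq\tau/3$. It vanishes only if $A=I$, $\xi_0=\mathcal H$ and $E=0$. In that case $\sum S_\a^2=I$, which is impossible for a single traceless $3\times3$ matrix.

If $a_3=b\tau$ with $b>1/2$, then $7/27<\det A\leq\frac94\tau b(1-b)^2$, and this forces $b<4/5$. The right side of \eqref{mu} is at least
$$
\tau\Big(1-\frac{27}{4}b(1-b)^2-\frac54(2b-1)\Big).
$$
The expression in parentheses is decreasing in $b$ and positive at $b=4/5$. This proves the claim.

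We have $\Ex\,\psi(A_\xi)=\det A\cdot\Ex\,\psi(tI+S)$, where $S=\sum z_\a S_\a$ and $t,z_\a$ are independent standard Gaussians. Fix $S$ and put $q=|S|^2/2=\sum\mu_\a z_\a^2$. Let $y$ be the middle root of the polynomial $t\mapsto\det(tI+S)$. Then $3y^2\leq q$ and
$$
\psi(tI+S)=(t^3-qt+qy-y^3)\,\mathrm{sgn}(t-y).
$$
The function $j(q,y)=\frac12\int_\R\psi(tI+S)e^{-t^2/2}dt$ satisfies
$$
j(q,0)=2-q,\qquad\partial_yj=-(q-3y^2)\mathcal E(y),\qquad\text{where}\quad\mathcal E(y)=\int_0^ye^{-t^2/2}dt.
$$
Therefore
$$
j(q,y)\geq j_0(q):=2-q-\int_0^{\sqrt{q/3}}(q-3v^2)\mathcal E(v)\,dv,
$$
with equality when $S$ has a double eigenvalue. Since $j_0'(q)=-1-\int_0^{\sqrt{q/3}}\mathcal E$, the function $j_0$ is strictly decreasing and strictly concave. With $z$ a standard Gaussian, Jensen's inequality and the claim give
$$
\Ex\,j_0\Big(\sum\mu_\a z_\a^2\Big)\geq\Ex\,j_0(\mu z^2)\geq\Ex\,j_0(\tfrac32z^2),
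$$
and at least one of these two inequalities is strict.

The last term corresponds to $S=\frac{z}{\sqrt2}\mathrm{diag}(2,-1,-1)$. So it is a positive multiple of $\Ex(XY|Y|)$, where $X=t+\sqrt2z$ and $Y=t-z/\sqrt2$. These are independent centered Gaussians, so the term vanishes.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{thm2}:} The umbilical inclusion of a sphere into Euclidean space preserves $c+H^2$, so we may assume that $c=0$. By compactness $H\neq0$ somewhere. Thus the Ricci curvature is nonnegative and is positive at some point. By \cite{Au}, $M^3$ has a metric of positive Ricci curvature, and by \cite{Ha} it is diffeomorphic to a spherical space form.

Suppose that $M^3$ is not simply connected. Passing to a finite cover, we may assume that $\pi_1(M^3)=\Z_p$ with $p$ prime. For almost every $a\in\R^{3+m}$, the function $\<f,a\>$ is Morse. Let $c_i(a)$ be its number of critical points of index $i$. The Morse inequalities over $\Z_p$, applied to $\pm\<f,a\>$, give $c_1\geq c_0$ and $c_2\geq c_3$.

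The map $N_fM\to\R^{3+m}$, $(x,\xi)\mapsto\xi$, has Jacobian $|\det A_\xi|$. For a standard Gaussian vector $a$, the area formula then gives
$$
0\geq\Ex(c_0-c_1-c_2+c_3)=(2\pi)^{-3/2}\int_M\Ex\,\psi(A_\xi).
$$
Where $H=0$, condition $(*)$ forces $\a_f=0$ and the integrand vanishes. Elsewhere the integrand is positive by Lemma \ref{three}. This contradiction shows that $M^3$ is simply connected.\qed

\end{document}
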